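\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}

\title[Shadows of lattice polytopes]
{Shadows of lattice polytopes, and Andrews' theorem for sets of small doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the image of a $k$-dimensional lattice polytope of volume $V$
under an arbitrary linear map to $\R^d$, $2\le d\le k$, has
$O_k(V^{(d-1)/(d+1)})$ faces. The exponent does not depend on $k$, and the
bound is sharp for all $k$ and $d$. It follows that Andrews' theorem on the
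faces of lattice polytopes remains true, with no loss in the exponent, for
polytopes with vertices in any finite set of bounded doubling. As an
application we find the exact order of magnitude in the Littlewood--Offord
problem for sets in convex position and vectors containing many disjoint bases.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The subject of this paper is the number of faces of a {\em shadow\/} of a
lattice polytope, that is, of its image under a linear map $\pi:\R^k\to\R^d$.
The map need not be rational. We determine how large this number can be, up
to a factor depending only on the dimensions.

The question comes from additive combinatorics. Andrews \cite{And} proved
that a $d$-dimensional lattice polytope of volume $V$ has
$O_d(V^{(d-1)/(d+1)})$ vertices, and Konyagin and Sevast'yanov \cite{KS}
extended the bound to faces of all dimensions. One would like to use this
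theorem for sets which only resemble a piece of a lattice: generalized
arithmetic progressions, or more generally finite sets $A\subset\R^d$ with
$|A+A|\le K|A|$. These are the sets produced by inverse theorems. A
progression of rank $k$ is the image of the lattice points of a box in
$\R^k$, so a polytope with vertices in it is a shadow of a lattice polytope.

When $k>d$, the group $\pi(\Z^k)$ is usually dense in $\R^d$. Simplices with
vertices in it can have arbitrarily small volume, and Andrews' theorem cannot
be applied in $\R^d$. It can be applied in $\R^k$, but the resulting exponent
$(k-1)/(k+1)$ tends to $1$ as the rank grows. We show that the rank affects
only the constant. The precise result is Theorem~\ref{mainmain}; the
following consequences are easier to state.

\begin{theorem}\label{main}
Let $d\ge2$. There is a constant $C=C(d)$ with the following properties.
\begin{enumerate}
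\item If $Q\subset\R^k$ is a $k$-dimensional lattice polytope and
$\pi:\R^k\to\R^d$ is linear, then the number of faces of $\pi Q$ is at most
$$\exp(Ck^3)\,\vol(Q)^{\frac{d-1}{d+1}}.$$
\item If $A\subset\R^d$ is finite and $|A+A|\le K|A|$, then the number of
faces of any polytope with vertices in $A$ is at most
$$\exp(C\log^{18}2K)\,|A|^{\frac{d-1}{d+1}}.$$
\end{enumerate}
\end{theorem}

The proof is by induction on $k$, and distinguishes two kinds of polytopes.
The vertices of a {\em thin\/} polytope lie on boundedly many parallel
hyperplanes. The Minkowski sum of these slices has smaller dimension, and its
shadow controls the shadow of $Q$. If $Q$ is {\em thick,\/} we cut off a cap
of $\pi Q$ around each face, and choose its depth so that its preimage in $Q$
is on the point of becoming thin. At that depth the lattice points of the
preimage are still controlled by its volume, and the induction already
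applies. The depths may vary wildly from face to face. The remaining
ingredient is therefore a packing inequality for caps of unequal sizes. This
inequality lives in $\R^d$, which explains the exponent.

\begin{example}
Let $X$ be the set of points $(x,x^2)\in\R^2$, where $x=a+b\sqrt2$ and $a,b$
are integers with $|a|,|b|\le H$. These points are the vertices of a convex
polygon, which is a shadow of the convex hull $Q$ of the points
$$(a,\ b,\ a^2+2b^2,\ 2ab)\in\Z^4.$$
The volume of $Q$ is $O(H^6)$. Andrews' theorem gives $|X|=O(H^{18/5})$,
while Theorem~\ref{main} gives the true order $|X|=O(H^2)$.
\end{example}

In \S\ref{prelim} we collect some estimates on lattice points, state the main
theorem, and show that it is sharp. Thin polytopes are treated in
\S\ref{thin} and thick ones in \S\ref{thick}. The applications are in
\S\ref{appl}, and the results we quote are listed in \S\ref{appendix}.
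\smallskip

One application concerns the geometric Littlewood--Offord problem of Fox,
Kwan and Spink \cite{FKS}. Let $X=\xi_1a_1+\dots+\xi_na_n$, with
$a_i\in\R^d$ and independent uniform signs $\xi_i$, and let $S\subset\R^d$ be
in {\em convex position:\/} no point of $S$ is a convex combination of the
others. They bound $\Pr(X\in S)$ by $O_d(\rho^{1/(d2^{d-1})})$, where $\rho$
is the largest point probability of $X$. Grebennikov and Kwan \cite{GK} prove
that if the $a_i$ contain $b\ge2$ disjoint bases of $\R^d$, then
$$\Pr(X\in S)=O_d\big(b^{-d/(d+1)}(\log b)^{C_d}\big).$$
We remove the logarithmic factor, which makes the bound sharp
(Corollary~\ref{bases}). More generally, we obtain the optimal bound
$O(\rho^{2/(d+1)})$ whenever $\rho$ is at least a fixed power of $1/n$ and
bounds the point probabilities even after a small proportion of the vectors
is deleted (Theorem~\ref{LO}). We do not determine the best exponent without
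these hypotheses.

In low dimension, estimates close to Theorem~\ref{main}(2) follow from recent
bounds on additive energy. The theorem of Cushman, Demeter and Wu \cite{CDW}
gives $O_\varepsilon((K^3|A|)^{1/3+\varepsilon})$ for $d=2$. The theorem of
Jing and Wu \cite{JW} gives $O_\varepsilon((K|A|)^{1/2+\varepsilon})$ for
$d=3$, provided the vertices lie on a fixed algebraic surface without lines.
These bounds have a better dependence on $K$ than ours, at the price of the
$\varepsilon$. Note also that for $d\ge4$ a bound for the vertices does not
give the same bound for the faces.

Shadows are also studied in connection with parametric optimization and the
simplex method, see \cite{BC} and \cite{KRSZ}. There the dimension $k$ is
usually large. Our constant grows too quickly with $k$ to say anything about
$0/1$-polytopes.

Several ideas in the proof have a history. B\'ar\'any and Larman \cite{BL}
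proved Andrews' theorem by means of cap coverings, a technique going back to
Ewald, Larman and Rogers \cite{ELR}. Counting caps both in a convex body and
in its polar is an idea of Arya, Arya, da Fonseca and Mount \cite{AAFM}, who
use it for caps of a fixed width. Lowering the dimension by slicing a thin
body along lattice hyperplanes is familiar from Lenstra's algorithm
\cite{Len}.

\section{Shadows and lattice points}\label{prelim}

\subsection{Two invariants of a convex set}
We fix $d\ge2$ and put
$$\gamma=\frac{d-1}{d+1},\qquad \beta=(d+1)(2d+3).$$
Unless stated otherwise, $c$ and $C$ denote positive constants depending only
on $d$, whose values may change from line to line. We write $f(P)$ for the
number of nonempty faces of a polytope $P$, including $P$ itself. A
{\em lattice polytope\/} in $\R^k$ is the convex hull of a nonempty finite
subset of $\Z^k$; it may have dimension less than $k$.

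For a nonempty compact convex set $\Omega\subset\R^k$, define
\begin{align*}
N(\Omega)&=|(\Omega-\Omega)\cap\Z^k|,\\
\lambda(\Omega)&=\inf\{\lambda>0:\ \lambda(\Omega-\Omega)\cap\Z^k
\text{ spans }\R^k\}.
\end{align*}
Thus $\lambda(\Omega)$ is the last successive minimum of the difference body.
The infimum is attained if $\Omega$ has interior points, and is $\infty$
otherwise. Both quantities are invariant under translation. If
$\Omega\subset\Omega'$, then $N(\Omega)\le N(\Omega')$ and
$\lambda(\Omega)\ge\lambda(\Omega')$.

The following estimates are standard; we prove them in order to keep track of
the dependence on $k$. A {\em lattice hyperplane\/} is a linear subspace of
dimension $k-1$ spanned by vectors of $\Z^k$.

\begin{lemma}\label{count}
Let $k\ge1$, and let $\Omega\subset\R^k$ be nonempty, compact and convex.
\begin{enumerate}
\item $N(m\Omega)\le(2m+1)^kN(\Omega)$ for $m\ge1$.
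\item $\vol(\Omega)\le N(\Omega)$.
\item If $\lambda(\Omega)\le1$, then $N(\Omega)\le(2k+4)^k\vol(\Omega)$.
\item If $\lambda(\Omega)\ge1/\beta$, then $\Omega\cap\Z^k$ is covered by at
most $(4\beta+1)^k$ translates of one lattice hyperplane.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $D=\Omega-\Omega$. In (1) and (4), volumes are taken in the span of $D$.

(1) Let $T\subset mD\cap\Z^k$ be maximal with the property that no difference
of two distinct points of $T$ lies in $D$. The sets $x+\frac12D$, $x\in T$,
are disjoint and lie in $(m+\frac12)D$, so $|T|\le(2m+1)^k$. By maximality,
$mD\cap\Z^k\subset T+(D\cap\Z^k)$.

(2) The average number of lattice points in a translate of $\Omega$ is
$\vol(\Omega)$. No translate contains more than $N(\Omega)$ of them.

(3) As $D$ contains $k$ independent lattice vectors,
$\R^k=\Z^k+\frac k2D$. Hence $\frac k2D$ contains a measurable fundamental
domain for $\Z^k$. Its translates by the points of $D\cap\Z^k$ are disjoint
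subsets of $(1+\frac k2)D$ of volume $1$. Finally,
$\vol(D)\le4^k\vol(\Omega)$ by \S\ref{convexity}.

(4) The lattice points of $\frac1{2\beta}D$ do not span $\R^k$, so they lie in
a lattice hyperplane $H$. Choose one point of $\Omega\cap\Z^k$ in each
translate of $H$ which meets this set. The translates of $\frac1{4\beta}D$ by
the chosen points are disjoint and lie in a translate of
$(1+\frac1{4\beta})D$. Comparing volumes gives the assertion.
\end{proof}

\subsection{Statement of the main theorem}

\begin{theorem}[Main theorem]\label{mainmain}
For every $k\ge0$, every lattice polytope $Q\subset\R^k$ and every affine map
$\pi:\R^k\to\R^d$,
$$f(\pi Q)\le\exp(Ck^3)\,N(Q)^\gamma.$$
\end{theorem}

A lattice polytope of dimension $k$ has $\lambda(Q)\le1$. Hence
Theorem~\ref{main}(1) follows from Theorem~\ref{mainmain} and
Lemma~\ref{count}(3). Part (2) will be deduced in \S\ref{doubling}.

Let $A_k$ be the supremum of $f(\pi Q)/N(Q)^\gamma$ over all $Q\subset\R^k$
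and $\pi$ as in the theorem. Then $A_0=1$ and $A_k\ge1$, and it suffices to
prove that
\begin{equation}\label{step}
f(\pi Q)\le\exp(Ck^2)\,A_{k-1}\,N(Q)^\gamma
\end{equation}
for $k\ge1$. We call $Q$ {\em thin\/} if $\lambda(Q)\ge1/\beta$, and
{\em thick\/} otherwise. The two cases of \eqref{step} are
Propositions~\ref{thincase} and~\ref{thickcase}.

\subsection{Sharpness}
By Theorem~\ref{mainmain}, a shadow in $\R^d$ of a lattice polytope contained
in $[0,L]^k$ has $O_{d,k}(L^{k\gamma})$ faces. The first example shows that
this is the exact order of the maximum for all $k\ge d$, even if only vertices
are counted.

\begin{example}\label{sharp}
For $k=d$, the convex hull of the lattice points in a ball of large radius $M$
has at least $cM^{d\gamma}$ vertices \cite{BL}. Assume $k\ge d+1$, and let $M$
be a large integer. Choose a $d\times(k-d)$ matrix $\alpha$ and a vector
$s\in\R^d$ with independent entries, uniform in $[0,1]$, and put
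$$\pi(x,y)=x+\alpha y+s\qquad(x\in\R^d,\ y\in\R^{k-d}).$$
For $y\in\{1,\dots,M\}^{k-d}$, the points $\alpha y+s$ are uniformly
distributed and pairwise independent in $\R^d/\Z^d$.

Let $c_0>0$ be a small constant. The ball of radius $M$ about the origin of
$\R^d$ has at least $cM^{k\gamma}$ disjoint caps of angular radius
$c_0M^{-k/(d+1)}$. Each has diameter less than $1$, so it embeds in
$\R^d/\Z^d$, and each has volume $\mu M^{d-k}$ with $c\le\mu\le1$. By
inclusion-exclusion, a given cap contains a point $\pi(x,y)$, with $x\in\Z^d$
and $y$ as above, with probability at least $\mu-\mu^2/2\ge\mu/2$. For some
$\pi$, therefore, at least $cM^{k\gamma}$ caps contain such a point. Choose one
in each, and let $Q$ be the convex hull of the corresponding $(x,y)$. Then
$Q\subset[-kM,kM]^k$, and all the chosen points are vertices of $\pi Q$,
because the caps are disjoint.
\qed\end{example}

The second example explains why differences appear in the definition of $N$.

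\begin{example}
There is a lattice $m$-gon containing $O(m^3)$ lattice points. Place three
copies of it in the three factors of $(\R^2)^3$, over the three vertices of a
unimodular triangle in a fourth copy of $\R^2$. The convex hull is their join,
a lattice polytope in $\R^8$ with $O(m^3)$ lattice points and more than $m^3$
faces. So $N(Q)$ cannot be replaced by $|Q\cap\Z^k|$ in
Theorem~\ref{mainmain}.
\qed\end{example}

\section{Proof of the main theorem: thin polytopes}\label{thin}

\subsection{Unions and Minkowski sums}
A face of the convex hull of a union may involve several of the pieces. The
next lemma accounts for such faces.

\begin{lemma}\label{union}
If $P_1,\dots,P_\ell$ are polytopes in $\R^d$, then
$$f\big(\conv(P_1\cup\dots\cup P_\ell)\big)\le
\ell^{\,d+1}f(P_1+\dots+P_\ell).$$
\end{lemma}

\begin{proof}
For $u\in\R^d$, possibly zero, write $P^u$ for the face of a polytope $P$ on
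which $u\cdot x$ is maximal. Let $\Sigma=P_1+\dots+P_\ell$. A sum
$x_1+\dots+x_\ell$ with $x_s\in P_s$ belongs to $\Sigma^u$ if and only if
$x_s\in P_s^u$ for all $s$. Hence the face $\Sigma^u$ determines the faces
$P_s^u$.

Fix a face $F$ of $\Sigma$, let $F_s$ be the corresponding faces of the $P_s$,
and choose points $p_s\in F_s$. Put $R=\conv(p_1,\dots,p_\ell)$. If
$\Sigma^u=F$, then the maximum of $u\cdot x$ on $P_s$ is $u\cdot p_s$, so
$$\conv(P_1\cup\dots\cup P_\ell)^u=\conv\bigcup_{s:\ p_s\in R^u}F_s.$$
This face is determined by $F$ and $R^u$. A face of $R$ is determined by its
affine hull, which is spanned by $d+1$ of the $p_s$, with repetitions allowed.
So there are at most $\ell^{\,d+1}$ possibilities for $R^u$.
\end{proof}

\subsection{Lowering the dimension}

\begin{prop}\label{thincase}
Inequality \eqref{step} holds if $Q$ is thin.
\end{prop}

\begin{proof}
We may assume that $\pi$ is linear. By Lemma~\ref{count}(4), the vertices of
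$Q$ fall into $\ell\le(4\beta+1)^k$ nonempty classes, each contained in a
translate of one lattice hyperplane $H$. Let $Q_1,\dots,Q_\ell$ be their convex
hulls, and put $Q'=Q_1+\dots+Q_\ell$. This is a lattice polytope contained in a
translate of $H$. Identifying $H\cap\Z^k$ with $\Z^{k-1}$, we get
$f(\pi Q')\le A_{k-1}N(Q')^\gamma$. Moreover $Q'\subset\ell Q$. By
Lemmas~\ref{union} and~\ref{count}(1),
$$f(\pi Q)\le\ell^{\,d+1}f(\pi Q')\le
\ell^{\,d+1}(2\ell+1)^kA_{k-1}N(Q)^\gamma,$$
and $\ell^{\,d+1}(2\ell+1)^k\le\exp(Ck^2)$.
\end{proof}

\section{Caps and thick polytopes}\label{thick}

Let $2\le r\le d$, let $B$ be the Euclidean unit ball of $\R^r$, and let $P$ be
a convex body with $B\subset P\subset dB$. For $v\in\R^r$ and $z\in P$ put
$$h(v)=\max_{x\in P}v\cdot x,\qquad\delta_v(z)=h(v)-v\cdot z.$$
For a unit vector $u$ and $t\ge0$, the {\em cap of depth $t$\/} in the
direction $u$ is
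$$P(u,t)=\{z\in P:\ \delta_u(z)\le t\}.$$
We have $1\le h(u)\le d$ and $P(u,2d)=P$. If $p\in P(u,0)$, then by convexity
\begin{equation}\label{homothety}
p+\frac t{t'}\big(P(u,t')-p\big)\subset P(u,t)\qquad(0<t\le t').
\end{equation}
The reduction of thick polytopes to thin ones rests on the following
inequality.

\begin{prop}\label{packing}
Let $P_i=P(u_i,t_i)$, $1\le i\le m$, be caps with
$\frac12\ge t_1\ge\dots\ge t_m>0$. Assume that
\begin{equation}\label{separated}
P_j\not\subset P(u_i,\beta t_i)\qquad\text{whenever }i<j.
\end{equation}
Then
$$\sum_{i=1}^m\left(\frac{\vol P_i}{\vol P}\right)^\gamma\le C.$$
\end{prop}

To each cap we attach a set of normal vectors (\S\ref{normals}) and a cone
(\S\ref{cones}). Condition \eqref{separated} forces both families to be
disjoint, and the proposition follows by combining the two resulting volume
estimates. We apply it to shadows in \S\ref{critical} and \S\ref{end}.
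Throughout, $D_i=P_i-P_i$.

\subsection{Packing normal vectors}\label{normals}

\begin{lemma}\label{dual}
Under the hypotheses of Proposition~\ref{packing},
$\sum_it_i^{\,r}/\vol P_i\le C$.
\end{lemma}

\begin{proof}
Let $D_i^\circ$ be the polar body of $D_i$, and put
$U_i=u_i+\frac12t_iD_i^\circ$. Taking $t'=2d$ in \eqref{homothety} shows that
$D_i\supset(t_i/d)B$, so $U_i\subset(1+\frac d2)B$. By \S\ref{convexity},
$$\vol U_i\ge\frac{c\,t_i^{\,r}}{\vol D_i}\ge\frac{c\,t_i^{\,r}}{\vol P_i}.$$
It remains to show that the $U_i$ are disjoint.

Drop the index for a moment, and let $v\in U$, $p\in P(u,0)$ and $z\in P$. By
\eqref{homothety}, $p-z\in(1+\delta_u(z)/t)D$. Since
$u\cdot(p-z)=\delta_u(z)$, it follows that
$$\big|\,v\cdot(p-z)-\delta_u(z)\big|\le\tfrac12\big(t+\delta_u(z)\big).$$
In particular $v\cdot(z-p)\le t/2$ for all $z\in P$, so
$0\le\delta_v(p)\le t/2$. As $\delta_v(z)=\delta_v(p)+v\cdot(p-z)$, we obtain
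\begin{equation}\label{compare}
\tfrac12\delta_u(z)-\tfrac12t\ \le\ \delta_v(z)\ \le\ \tfrac32\delta_u(z)+t.
\end{equation}

Suppose now that $v\in U_i\cap U_j$ with $i<j$, and let $z\in P_j$. The upper
bound in \eqref{compare} for the index $j$ gives $\delta_v(z)\le\frac52t_j$.
The lower bound for the index $i$ then gives
$\delta_{u_i}(z)\le5t_j+t_i\le\beta t_i$. This contradicts \eqref{separated}.
\end{proof}

\subsection{Packing cones}\label{cones}

\begin{lemma}\label{primal}
Under the hypotheses of Proposition~\ref{packing},
$\sum_i(\vol P_i)/t_i\le C$.
\end{lemma}

\begin{proof}
Let $z_i$ be the centroid of $P_i$. By \S\ref{convexity},
$z_i+\frac1{d+1}D_i\subset P_i$. Put
$$M_i=z_i+\frac1{2(d+1)}D_i,\qquad V_i=\{sy:\ y\in M_i,\ 0<s\le1\}\subset P.$$
The body $M_i$ lies in the slab $h(u_i)-t_i\le u_i\cdot x\le h(u_i)$. So it
has a section orthogonal to $u_i$ whose $(r-1)$-dimensional volume is at least
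$(\vol M_i)/t_i$. The hyperplane of this section has distance at least
$\frac12$ from the origin. Hence $\vol V_i\ge c\,(\vol P_i)/t_i$, and again it
remains to prove disjointness.

Suppose that $V_i$ meets $V_j$, with $i<j$. Then $y_j=sy_i$ for some
$y_i\in M_i$, $y_j\in M_j$ and $s>0$. We have
$$h(u_j)-t_j\le u_j\cdot y_j=s\,u_j\cdot y_i\le s\,h(u_j),$$
so $s\ge1-t_j$. Consequently $u_i\cdot y_j\ge(1-t_j)(h(u_i)-t_i)$, which gives
$$\delta_{u_i}(y_j)\le t_i+dt_j\le(d+1)t_i.$$
Since $y_j+\frac1{2(d+1)}D_j\subset P$, every $x\in D_j$ satisfies
$u_i\cdot x\le2(d+1)\delta_{u_i}(y_j)$. For $z\in P_j$ we may take $x=y_j-z$,
and we find
$$\delta_{u_i}(z)=\delta_{u_i}(y_j)+u_i\cdot(y_j-z)
\le(2d+3)(d+1)t_i=\beta t_i.$$
This contradicts \eqref{separated}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{packing}]
By H\"older's inequality and the two lemmas,
$$\sum_i(\vol P_i)^{\frac{r-1}{r+1}}\le
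\Big(\sum_i\frac{\vol P_i}{t_i}\Big)^{\frac r{r+1}}
\Big(\sum_i\frac{t_i^{\,r}}{\vol P_i}\Big)^{\frac1{r+1}}\le C.$$
The proposition follows, because $\vol P\ge c$, $\vol P_i\le\vol P$ and
$\gamma\ge\frac{r-1}{r+1}$.
\end{proof}

\subsection{The critical depth}\label{critical}
Let $Q\subset\R^k$ be a thick lattice polytope; in particular, $\dim Q=k$. Put
$P=\pi Q$ and $r=\dim P$. If $r\le1$ then $f(P)\le3$, and \eqref{step} is
clear. So assume $r\ge2$. By John's theorem we may identify the affine hull of
$P$ with $\R^r$ so that $B\subset P\subset dB$. Then $\pi$ is an affine map
onto $\R^r$, and we lift the caps of $P$ by setting
$$Q(u,t)=Q\cap\pi^{-1}\big(P(u,t)\big).$$
The function $\delta_u\circ\pi$ is affine and has minimum $0$ on $Q$. Hence
\eqref{homothety} also holds for the sets $Q(u,t)$, with $p\in Q(u,0)$.

\begin{lemma}\label{lift}
$\displaystyle\frac{\vol Q(u,t)}{\vol Q}\le2^k\,\frac{\vol P(u,t)}{\vol P}$.
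\end{lemma}

\begin{proof}
Let $\phi(z)$ be the $(k-r)$-dimensional volume of $Q\cap\pi^{-1}(z)$,
normalized so that $\vol Q=\int_P\phi$. Fix $z_0\in P$. The fiber over any
point of $\frac12(P+z_0)$ contains a copy of the fiber over $z_0$, scaled by
$\frac12$. Thus $\vol Q\ge2^{-k}\phi(z_0)\vol P$. Now integrate over
$z_0\in P(u,t)$.
\end{proof}

\begin{lemma}\label{depth}
For every unit vector $u\in\R^r$ there is $t(u)\in(0,\frac12)$ such that
$\Omega=Q(u,\beta t(u))$ satisfies $1/\beta\le\lambda(\Omega)\le1$.
\end{lemma}

\begin{proof}
Put $g(t)=\lambda(Q(u,t))$. By \eqref{homothety},
$$g(t')\le g(t)\le\frac{t'}t\,g(t')\qquad(0<t\le t').$$
Hence $g$ is finite and continuous for $t>0$, and
$$g(\tfrac12)\le4d\,g(2d)=4d\,\lambda(Q)<4d/\beta<1.$$

The set $Q(u,0)$ is a proper face of $Q$, hence a lattice polytope of dimension
less than $k$. So some nonzero linear form $w$ with integer coefficients is
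constant on it. By compactness, the maximum $\omega(t)$ of $|w|$ on
$Q(u,t)-Q(u,t)$ tends to $0$ as $t\to0$. Any $k$ independent lattice vectors
include one with $|w|\ge1$, so $g(t)\ge1/\omega(t)\to\infty$. Therefore
$g(t)=1$ for some $t\in(0,\frac12)$, and for this $t$ we have
$1/\beta\le g(\beta t)\le1$.
\end{proof}

\subsection{Completing the induction}\label{end}

\begin{prop}\label{thickcase}
Inequality \eqref{step} holds if $Q$ is thick.
\end{prop}

\begin{proof}
Keep the notation of \S\ref{critical}. For each proper face $F$ of $P$ choose a
unit vector $u$ with $F=P(u,0)$, and consider the cap $P(u,t(u))$. Go through
these finitely many caps in order of decreasing depth. Retain a cap unless it
is contained in $P(u',\beta t')$ for some cap $P(u',t')$ retained earlier. The
retained caps $P_i=P(u_i,t_i)$ satisfy the hypotheses of
Proposition~\ref{packing}, and every proper face of $P$ lies in some
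$P(u_i,\beta t_i)$.

Let $\Omega_i=Q(u_i,\beta t_i)$, and let $Q_i$ be the convex hull of the
vertices of $Q$ which lie in $\Omega_i$. Suppose that a face $F$ lies in
$P(u_i,\beta t_i)$. Each vertex of $F$ is the image of a vertex of $Q$, and
that vertex lies in $\Omega_i$. Thus $F\subset\pi Q_i\subset P$, so $F$ is a
face of $\pi Q_i$. It follows that
$$f(P)\le1+\sum_if(\pi Q_i).$$

By Lemma~\ref{depth}, $\lambda(Q_i)\ge\lambda(\Omega_i)\ge1/\beta$, so each
$Q_i$ is thin. Also $\lambda(\Omega_i)\le1$. Using Lemma~\ref{count}(3),
then \eqref{homothety}, and finally Lemmas~\ref{lift} and~\ref{count}(2), we
get
$$N(Q_i)\le(2k+4)^k\vol\Omega_i\le\big(\beta(2k+4)\big)^k\vol Q(u_i,t_i)
\le\exp(Ck^2)\,N(Q)\,\frac{\vol P_i}{\vol P}.$$
Proposition~\ref{thincase} now gives
$$f(P)\le1+\exp(Ck^2)\,A_{k-1}\,N(Q)^\gamma
\sum_i\left(\frac{\vol P_i}{\vol P}\right)^\gamma,$$
and the sum is bounded by Proposition~\ref{packing}.
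\end{proof}

Propositions~\ref{thincase} and~\ref{thickcase} show that
$A_k\le\exp(Ck^2)A_{k-1}$ for all $k\ge1$. This proves
Theorem~\ref{mainmain}.

\section{Small doubling and random sums}\label{appl}

A {\em symmetric progression of rank $k$\/} in $\R^d$ is a set
$\pi(R\cap\Z^k)$, where $\pi:\R^k\to\R^d$ is linear and
$R=\prod_j[-L_j,L_j]$, with positive integers $L_j$. It is {\em proper\/} if
$\pi$ is injective on $R\cap\Z^k$. For real $m\ge1$ we have
\begin{equation}\label{box}
N(mR)\le(2m)^k\,|R\cap\Z^k|.
\end{equation}

\subsection{Sets of small doubling}\label{doubling}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Sanders' theorem (\S\ref{sumsets}), $2A-2A$ contains a proper symmetric
progression $M=\pi(R\cap\Z^k)$ with
$$k\le C\log^62K,\qquad|M|\ge\exp(-C\log^72K)\,|A|.$$
The Pl\"unnecke--Ruzsa inequality gives $|M|\le K^4|A|$ and
$|A+M|\le K^5|A|$. By Ruzsa's covering lemma, $A$ is covered by at most
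$\exp(C\log^72K)$ translates of $M-M$.

A polytope $P$ with vertices in $A$ is therefore the convex hull of translates
of $\pi Q_1,\dots,\pi Q_\ell$, where $\ell\le\exp(C\log^72K)$ and the $Q_s$
are lattice polytopes in $2R$. Their sum lies in $2\ell R$. By
Lemma~\ref{union}, Theorem~\ref{mainmain} and \eqref{box},
$$f(P)\le\ell^{\,d+1}\exp(Ck^3)\big((4\ell)^k|M|\big)^\gamma
\le\exp(C\log^{18}2K)\,|A|^\gamma.\qedhere$$
\end{proof}

\subsection{The Littlewood--Offord problem in convex position}
Let $a_1,\dots,a_n\in\R^d$, let $\xi_1,\dots,\xi_n$ be independent uniform
signs, and let $S\subset\R^d$ be in convex position. For
$I\subset[n]=\{1,\dots,n\}$ put
$$X_I=\sum_{i\in I}\xi_ia_i,\qquad\rho(I)=\max_x\Pr(X_I=x),\qquad
\sigma(I)=\sup_x\Pr(X_I\in S+x).$$
Conditioning on the omitted signs shows that $\rho(I)$ and $\sigma(I)$ can only
increase when $I$ is replaced by a subset.

\begin{theorem}\label{LO}
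Let $\kappa>0$ and $0<\theta\le\frac12$. Suppose that $\rho\ge n^{-\kappa}$,
and that $\rho(I)\le\rho$ whenever $|I|\ge(1-\theta)n$. Then
$$\Pr(X_{[n]}\in S)\le C(d,\kappa,\theta)\,\rho^{\frac2{d+1}}.$$
\end{theorem}

The scheme of the proof is that of Grebennikov and Kwan \cite{GK}: very small
point probabilities are handled by the inequality of Fox, Kwan and Spink, and
the others by iterating the inverse theorem of Nguyen and Vu. We use
Theorem~\ref{mainmain} in place of Andrews' theorem, and arrange the iteration
so that no logarithm is lost. Here is one step of it.

\begin{lemma}\label{onestep}
For every $\kappa'>0$ there is $C_1=C_1(d,\kappa')\ge1$ with the following
property. Let $n\ge C_1$ and $n^{-1/4}\le\varepsilon\le\frac18$. If
$|I|\ge n/2$ and $\rho(I)\ge n^{-\kappa'}$, then there is $I'\subset I$ with
$|I\setminus I'|\le2\varepsilon n$ and
$$\sigma(I)\le C_1\,\varepsilon^{-C_1}\rho(I')\,\rho(I)^{-\gamma}.$$
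\end{lemma}

\begin{proof}
In this proof, constants may depend on $\kappa'$. Apply the inverse theorem
(\S\ref{anti}) to the vectors indexed by $I$, allowing $\varepsilon n$
exceptions. We obtain $J\subset I$ with $|I\setminus J|\le\varepsilon n$, and a
proper symmetric progression $\pi(R\cap\Z^k)$ with
$$k\le C,\qquad|R\cap\Z^k|\le C\rho(I)^{-1}(\varepsilon n)^{-k/2},$$
such that $a_i=\pi(b_i)$, $b_i\in R\cap\Z^k$, for all $i\in J$.

Split $J$ into blocks $J_1,\dots,J_\ell$ of size at most $\varepsilon n$, with
$\ell\le3/\varepsilon$. Let $T_j$ be the least positive integer $s$ such that
$\sum_{i\in J_j}\xi_ib_i\in s\sqrt{\varepsilon n}\,R$. Hoeffding's inequality,
applied to each coordinate, gives
$$\Pr(T_j=s)\le C\exp(-(s-1)^2/2).$$
Fix a translate $S'$ of $S$, and put
$$S_s=S'\cap\pi\big((s\ell\sqrt{\varepsilon n}\,R)\cap\Z^k\big).$$
This set is in convex position. If it is nonempty, it is the vertex set of the
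shadow of a lattice polytope in $s\ell\sqrt{\varepsilon n}\,R$. By
Theorem~\ref{mainmain} and \eqref{box},
$$|S_s|\le C(s\ell)^k\rho(I)^{-\gamma}.$$

If $X_J\in S'$ and $\max_jT_j=s$, then $X_J\in S_s$. Conditioning on the signs
in the block $J_j$, we find
\begin{align*}
\Pr(X_J\in S')&\le\sum_{j=1}^\ell\sum_{s\ge1}\Pr(T_j=s,\ X_J\in S_s)\\
&\le\sum_{j=1}^\ell\sum_{s\ge1}\Pr(T_j=s)\,|S_s|\,\rho(J\setminus J_j)
\le C\ell^{\,k+1}\rho(I)^{-\gamma}\max_j\rho(J\setminus J_j).
\end{align*}
Since $\sigma(I)\le\sigma(J)$, we may take for $I'$ a set $J\setminus J_j$
attaining the maximum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{LO}]
Constants may now depend on $\kappa$ and $\theta$. We may assume that
$\rho\le1$ and that $n$ is large. Put $\kappa'=d2^{d-1}\kappa$. If
$\rho([n])<n^{-\kappa'}$, the inequality of Fox, Kwan and Spink
(\S\ref{anti}) gives $\sigma([n])\le Cn^{-\kappa}\le C\rho$, which suffices.
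So assume $\rho([n])\ge n^{-\kappa'}$. With $C_1$ as in Lemma~\ref{onestep},
let
$$\eta=\min\Big(\frac1{8\kappa'},\frac{1-\gamma}{C_1}\Big),\qquad
c_1=\frac\theta4\,(1-2^{-\eta}).$$

Start with $I_0=[n]$. Given $I_j$, put $\rho_j=\rho(I_j)$ and
$\varepsilon_j=c_1(\rho_j/\rho)^\eta$, and let $I_{j+1}$ be the set provided by
Lemma~\ref{onestep}. Stop if $\rho_{j+1}\le2\rho_j$, and continue otherwise.

We check by induction that $|I_j|\ge(1-\theta)n$ and that the lemma applies.
If $|I_j|\ge(1-\theta)n$, then $n^{-\kappa'}\le\rho_j\le\rho$, so
$c_1n^{-1/8}\le\varepsilon_j\le\frac18$, as required. Since the process has not
stopped, $\rho_i\le2^{i-j}\rho$ for $i\le j$. The number of indices removed in
passing from $I_0$ to $I_{j+1}$ is therefore at most
$$2n\sum_{i\le j}\varepsilon_i\le\frac{2c_1n}{1-2^{-\eta}}\le\theta n.$$

The process stops, because the $\rho_j$ cannot double indefinitely. At the last
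step,
$$\sigma([n])\le\sigma(I_j)\le2C_1\varepsilon_j^{-C_1}\rho_j^{1-\gamma}
\le C\rho^{\eta C_1}\rho_j^{1-\gamma-\eta C_1}\le C\rho^{1-\gamma},$$
and $1-\gamma=2/(d+1)$.
\end{proof}

\begin{corol}\label{bases}
If $a_1,\dots,a_n$ contain $b\ge1$ disjoint bases of $\R^d$, then
$$\Pr(X_{[n]}\in S)\le C\,b^{-\frac d{d+1}}.$$
\end{corol}

\begin{proof}
Conditioning on the other signs, we may assume that the vectors are those of
the $b$ bases, so that $n=db$. Let $\theta=1/(2d)$. After deleting at most
$\theta n$ vectors, at least $b/2$ bases remain. By Hal\'asz's theorem
(\S\ref{anti}), Theorem~\ref{LO} applies with $\rho=Cb^{-d/2}$ and
$\kappa=d/2$.
\end{proof}

Both bounds are sharp. Take $b$ copies of each standard basis vector, with $b$
large. Then $X_{[n]}$ takes each value in a coset of $2\Z^d$ within
$[-\sqrt b,\sqrt b]^d$ with probability at least $cb^{-d/2}$. By the case $k=d$
of Example~\ref{sharp}, some $cb^{d\gamma/2}$ of these values are in convex
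position. Their total probability is at least $cb^{-d/(d+1)}$.

\section{Appendix: quoted results}\label{appendix}

\subsection{Convex bodies}\label{convexity}
Let $\Omega\subset\R^r$ be a convex body and $D=\Omega-\Omega$. The following
facts may be found in \cite{Sch}.
\begin{enumerate}
\item (John.) Some affine image of $\Omega$ lies between $B$ and $rB$. Some
linear image of $D$ lies between $B$ and $\sqrt r\,B$; consequently
$\vol D\cdot\vol D^\circ\ge r^{-r/2}(\vol B)^2$.
\item (Rogers--Shephard.) $\vol D\le\binom{2r}r\vol\Omega\le4^r\vol\Omega$.
\item (Minkowski--Radon.) If $z$ is the centroid of $\Omega$, then
$z-\Omega\subset r(\Omega-z)$; consequently $z+\frac1{r+1}D\subset\Omega$.
\end{enumerate}

\subsection{Sumsets}\label{sumsets}
Let $A\subset\R^d$ be finite and nonempty, with $|A+A|\le K|A|$. For the first
two statements see \cite{TV}.
\begin{enumerate}
\item (Pl\"unnecke--Ruzsa.) $|iA-jA|\le K^{i+j}|A|$ for all $i,j\ge0$, where
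$iA$ is the $i$-fold sumset.
\item (Ruzsa's covering lemma.) For any finite nonempty $M$, the set $A$ is
covered by at most $|A+M|/|M|$ translates of $M-M$.
\item (Sanders \cite[Theorem~1.1]{San}.) The set $2A-2A$ contains a proper
symmetric progression of rank $O(\log^62K)$ and size at least
$\exp(-O(\log^72K))|A|$. The theorem is stated for coset progressions, which
in a torsion-free group are progressions.
\end{enumerate}

\subsection{Random sums}\label{anti}
Let $a_1,\dots,a_m\in\R^d$, and let $\rho$ be the largest point probability of
$X=\sum\xi_ia_i$.
\begin{enumerate}
\item (Nguyen--Vu \cite[Theorem~2.5]{NV}, valid in any torsion-free abelian
group.) If $\rho\ge m^{-\kappa}$ and $m^{1/2}\le m'\le m$, then all but at most
$m'$ of the $a_i$ lie in a proper symmetric progression of rank
$k=O_\kappa(1)$ and size $O_\kappa(\rho^{-1}(m')^{-k/2})$.
\item (Fox--Kwan--Spink \cite[Theorem~1.9(2)]{FKS}.) If $S$ is in convex
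position, then $\Pr(X\in S)\le C\rho^{1/(d2^{d-1})}$. This is stated for
nonzero vectors; zero vectors may be omitted without changing $X$.
\item (Hal\'asz \cite{Hal}.) If the $a_i$ contain $b\ge1$ disjoint bases of
$\R^d$, then $\rho\le Cb^{-d/2}$.
\end{enumerate}

\end{document}
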